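# Radial symmetry of Schrödinger–Poisson–Slater minimizers without a perturbation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a symmetrization that gains half of the angular kinetic energy and increases the Coulomb energy by a controlled amount. It yields a symmetry criterion valid for every local nonlinearity. For the Schrödinger–Poisson–Slater energy with exponent $3.3\le p<10/3$, we deduce that all minimizers are radial, whatever their mass. For $2<p<3$ we prove symmetry in an explicit range of masses, and we show that no minimizer exists beyond a second explicit mass.

## 1. Introduction and results

For $u\in H^1(\mathbb R^3;\mathbb C)$ put
$$T(u)=\int|\nabla u|^2,\qquad P(u)=\int|u|^p,\qquad D(u)=\mathcal D(|u|^2),\quad\text{where }\ \mathcal D(f)=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy .$$
For $2<p<10/3$ we study the minimizers of
$$I(m)=\inf\{E(u):\|u\|_2^2=m\},\qquad E=\tfrac12T+\tfrac14D-\tfrac1pP .$$
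"Radial" always means radially symmetric about some point. Schwarz symmetrization lowers $T$ but raises $D$, so it does not decide whether minimizers are radial.

### Previous results

*Symmetry.* Georgiev, Prinari and Visciglia [GPV] proved that, for $2<p<3$, minimizers of sufficiently small mass are radial. Their proof uses compactness and the implicit function theorem at the unique, nondegenerate NLS ground state. It gives no value for the threshold.

The method has since been applied to mass-supercritical and non-autonomous problems [U1, U2] and to the Bopp–Podolsky kernel [HW], where it also gives uniqueness. The paper [HW] includes sufficiently large masses for $3<p<10/3$. These results concern asymptotic regimes. I know of no earlier symmetry theorem for $I(m)$ with an explicit range of masses, and none that covers all masses for any $p$. The sharp-interface analogue, the liquid drop problem, was recently solved by Chodosh and Gianocca [CG], by a method not used here.

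*Existence.* For $3<p<10/3$ there is $m_*(p)>0$ such that minimizers exist exactly when $m\ge m_*(p)$, and for $p=3$ there are none [JL]. For $2<p<3$ minimizers exist for small mass [SS, BS]. Existence for large mass is posed as an open problem in [JL, CDSS]. For $p=8/3$ and large $m$, the infimum over radial functions exceeds $I(m)$ [BG].

### New results

Define
$$\lambda_p=\frac{3(p-2)}{20p}\Big(\frac2p\Big)^{3/2}\Big(\frac6\pi\Big)^{3(p-2)/4},\qquad \Lambda_p=\frac{123(p-2)}{2p}\,224^{-3(p-2)/4}.$$

**Theorem 1.** *Let $2<p<10/3$.*

* **(a)** *Every minimizer with $\|\nabla u\|_2\ge3\|u\|_2^3$ is radial.*
* **(b)** *If $m^{6-2p}\le\lambda_p$, then $I(m)$ has minimizers, and all of them are radial.*
* **(c)** *If $3.3\le p<10/3$, then every minimizer, of any mass, is radial.*
* **(d)** *If $m^{6-2p}>\Lambda_p$, then $I(m)$ has no minimizer. In particular, for $2<p<3$ there is no minimizer of large mass.*

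For the Slater exponent $p=8/3$, minimizers exist and are radial when $\|u\|_2\le0.078$, and none exist when $\|u\|_2\ge1.03$. In general $\Lambda_p/\lambda_p\le410$, so the bound on $m^{6-2p}$ in (b) has the correct order, uniformly in $p$. Part (c) includes the threshold mass $m_*(p)$.

The theorem does not settle symmetry when $p<3.3$ and $\lambda_p<m^{6-2p}\le\Lambda_p$, and it does not address uniqueness.

The symmetry statements come from a criterion that requires no information about the nonlinearity. Put
$$V(u)=\iint|x-y|^2|u(x)|^2|u(y)|^2\,dx\,dy .$$

**Theorem 2.** *Let $F:[0,\infty)\to\mathbb R$ be any Borel function. Suppose that $u$ minimizes $\frac12T(w)+\frac14D(w)+\int F(|w|)$ among all $w\in H^1$ with $\|w\|_2^2=m>0$ and $F(|w|)\in L^1$. If $V(u)<1$, then $u$ is radial.*

This follows from our main tool.

**Theorem 3.** *Let $0\le u\in H^1(\mathbb R^3)$, $u\ne0$, and $V(u)<\infty$. There are a point $c\in\mathbb R^3$ and nonnegative $w_1,\dots,w_6\in H^1(\mathbb R^3)$ with $\|w_j\|_2=\|u\|_2$ such that, with*
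$$A=\int\Big|\frac{x-c}{|x-c|}\times\nabla u\Big|^2dx,$$
*we have*
$$\frac16\sum_j\int F(w_j)=\int F(u)\quad\text{whenever }F(u)\in L^1,\tag{1}$$
$$\frac16\sum_jT(w_j)\le T(u)-\frac12A,\tag{2}$$
$$\frac16\sum_jD(w_j)\le D(u)+\sqrt{V(u)}\;A.\tag{3}$$

To construct the $w_j$, we divide space into six congruent cones of equal mass. We then spread the part of $u$ in each cone over all of space, one sphere at a time.

Building competitors from pieces of equal mass is an idea of Lopes [Lo] and Mariş [Mar], who use reflections. The new points are the quantitative gain (2) and the matching bound (3). The proof of Theorem 1(d) adapts the cutting argument of [FKN, FNV]. That argument was developed for the liquid drop and Thomas–Fermi–Dirac–von Weizsäcker models; see also [LO].

## 2. Five lemmas

We write $x=r\theta$ with $\theta\in S^2$, and $d\nu=4\pi r^2dr$. The average over $\Omega\subset S^2$ is $\langle\cdot\rangle_\Omega$, and $\langle\cdot\rangle=\langle\cdot\rangle_{S^2}$. The spherical mean of $f$ is $\bar f(r)=\langle f(r\,\cdot)\rangle$.

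Let $C_1,\dots,C_6$ be the cones
$$C_i^\pm=\{x:\pm x_i>|x_k|\text{ for }k\ne i\},\qquad i=1,2,3 .$$
The sets $\Omega_j=C_j\cap S^2$ are spherical squares with angles $2\pi/3$ and area $2\pi/3$.

Throughout this section $n\ge0$ is a density with $m=\int n\in(0,\infty)$. We put $M_k=\int|x|^kn$ and assume $M_2<\infty$.

The first lemma is an equipartition result of Makeev's type [Mak]. We prove it by Kakutani's argument [K].

**Lemma 4.** *There are $c\in\mathbb R^3$ and $R\in SO(3)$ such that each cone $c+RC_j$ has mass $m/6$.*

*Proof.* Assume first that $n>0$. The function
$$\Phi_R(c)=\int\|R^{-1}(x-c)\|_{\ell^\infty}\,n(x)\,dx$$
is $C^1$, strictly convex and coercive. Its unique minimum point $c(R)$ depends continuously on $R$. The equation $\nabla\Phi_R=0$ says that the two cones $c(R)+RC_i^\pm$ have the same mass, which we call $m_i(R)$.

Put $\zeta=e^{2\pi i/3}$ and $z=m_1+\zeta m_2+\zeta^2m_3$. We need a zero of the continuous map $z:SO(3)\to\mathbb C$. Let $R_t$ be the rotation by the angle $t$ about $(1,1,1)$. Since $R_{2\pi/3}$ permutes the coordinate axes cyclically, $z(R_{t+2\pi/3})=\zeta^{\pm1}z(R_t)$ with a fixed sign.

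If $z$ had no zero, the loop $z(R_t)$, $0\le t\le2\pi$, would have winding number $\pm1$ modulo $3$. But its winding number would be $0$, because $\pi_1(SO(3))$ is finite. So $z$ has a zero.

For general $n$, apply this to $n+\delta e^{-|x|^2}$. The centres stay bounded as $\delta\to0$, since $\Phi_R(c(R))\le\Phi_R(0)$. Pass to a convergent subsequence of centres and rotations. ∎

**Lemma 5.** *If each $C_j$ has mass $m/6$, then $|\int xn|^2\le\frac59mM_2$.*

*Proof.* For a unit vector $e$ let $\kappa_j=\sup_{\theta\in\Omega_j}(e\cdot\theta)_+$. By Cauchy–Schwarz,
$$e\cdot\int xn\le\sum_j\kappa_j\int_{C_j}|x|n\le\Big(\frac m6\sum_j\kappa_j^2\Big)^{1/2}M_2^{1/2}.$$
So it suffices to prove $\sum\kappa_j^2\le10/3$. By symmetry we may take $e=(a,b,c)$ with $a\ge b\ge c\ge0$.

For $\theta\in\Omega_j$, let $z$ list the absolute values of its coordinates in nonincreasing order. Then $e\cdot\theta\le e^{(j)}\cdot z$, where the six vectors $e^{(j)}$ are
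$$(\pm a,b,c),\qquad(\pm b,a,c),\qquad(\pm c,a,b).$$
The unit vector $z$ has nonnegative coordinates in the orthonormal basis
$$(1,1,1)/\sqrt3,\qquad(1,1,-2)/\sqrt6,\qquad(1,-1,0)/\sqrt2 .$$
Hence $\kappa_j^2$ is at most the sum of the squares of the positive coordinates of $e^{(j)}$ in this basis.

For $(a,b,c)$ this sum is $1$, and for $(b,a,c)$ it is $1-\frac12(a-b)^2$. For the other four vectors:

* the squares of the first coordinates add up to $4/3$;
* one second coordinate is nonpositive, and the other three are at most $(a-b)/\sqrt6$;
* all third coordinates are nonpositive.

The total is at most $2-\frac12(a-b)^2+\frac43+\frac12(a-b)^2=\frac{10}3$. ∎

Let $\Omega$ be $S^2$ or one of the $\Omega_j$, with normalized area measure. For $g\ge0$ on $\Omega$, let $g_*$ be its nonincreasing rearrangement on $(0,1)$, and define
$$g^\#(\theta)=g_*\big((1-\theta_3)/2\big),\qquad\theta\in S^2 .$$
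For the normalized measures, $g^\#$ and $g$ are equimeasurable, and $g\mapsto g^\#$ is an $L^2$ contraction. Also $\langle|\nabla g^\#|^2\rangle=\int_0^1v(1-v)g_*'(v)^2dv$.

We use the Pólya–Szegő principle in the following standard form (the coarea argument, as in [BM]). Suppose that every subset of $\Omega$ with area $v|\Omega|$ and relative perimeter $\ell$ satisfies
$$(\ell/|\Omega|)^2\ge\kappa\,v(1-v).\tag{4}$$
Then $0\le g\in H^1(\Omega)$ implies $g^\#\in H^1(S^2)$ and $\kappa\langle|\nabla g^\#|^2\rangle\le\langle|\nabla g|^2\rangle_\Omega$. For $\Omega=S^2$, inequality (4) with $\kappa=1$ is the spherical isoperimetric inequality.

**Lemma 6.** *If $0\le g\in H^1(\Omega_j)$, then $\langle|\nabla g^\#|^2\rangle\le\frac12\langle|\nabla g|^2\rangle_{\Omega_j}$.*

*Proof.* We prove (4) for $\Omega=\Omega_j$ with $\kappa=2$.

First consider a spherical lune $L$ of angle $\alpha\le\pi$, so that $|L|=2\alpha$. A subset of area $a$ and relative perimeter $\ell$ satisfies
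$$\ell^2\ge a(|L|-a).\tag{5}$$
Indeed, stretch the longitude by $k=\pi/\alpha$ and reflect the resulting hemisphere. This gives a subset of $S^2$ with area $2ka$ and perimeter at most $2k\ell$. Thus $(2k\ell)^2\ge2ka(4\pi-2ka)$, which is (5).

By approximation, it suffices to treat sets $U\subset\Omega$ whose relative boundary consists of finitely many disjoint, simple, piecewise smooth curves $\gamma_i$. Each $\gamma_i$ is closed or has both ends on $\partial\Omega$, away from the corners.

Each $\gamma_i$ divides $\Omega$ into two parts. If $U_i$ is one of them, then $1_U=\text{const}+\sum\pm1_{U_i}$. The quantity $\sqrt{v(1-v)}$ is the standard deviation of $1_U$, and standard deviation is subadditive. So it is enough to treat a single curve $\gamma$.

Suppose that $\gamma$ is closed, or has its ends on one side or on two adjacent sides. Then one of the two parts, of area $v|\Omega|$, has relative boundary $\gamma$ also in a lune bounded by the extensions of two adjacent sides. This lune has area $2|\Omega|$, so (5) gives
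$$(\ell/|\Omega|)^2\ge v(2-v)\ge2v(1-v).$$

Suppose instead that $\gamma$ joins opposite sides. Their extensions bound a lune of angle $\pi/2$. It consists of $\Omega$ and two triangles of area $|\Omega|/4$, one on each side of $\gamma$. Now (5) gives
$$(\ell/|\Omega|)^2\ge(v+\tfrac14)(\tfrac54-v)=v(1-v)+\tfrac5{16}\ge2v(1-v).\qquad∎$$

**Lemma 7.** *If $0\le g\in H^1(S^2)$, then $\langle g^4\rangle-\langle g^2\rangle^2\le\sqrt8\,\langle g^2\rangle\langle|\nabla g|^2\rangle$.*

*Proof.* By truncation, rearrangement and normalization, we may assume that $g=g(v)$ is bounded and nonincreasing on $(0,1)$, with $\int_0^1g^2=1$. Put
$$G=\int_0^1v(1-v)g'^2,\qquad y(v)=\int_0^v(g^2-1),\qquad H=\int_0^1y'^2=\int_0^1g^4-1 .$$
The function $y$ is Lipschitz and $y(0)=y(1)=0$. Therefore
$$H=\int_0^1y'g^2=-2\int_0^1ygg'\le2\sqrt{GJ},\qquad J=\int_0^1\frac{y^2g^2}{v(1-v)}\,dv .$$
It remains to show $J\le H/\sqrt2$, since this gives $H\le\sqrt8\,G$.

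Substitute $s=v/(1-v)$ and $Y(s)=y(v)/(1-v)$. Then $Y(0)=0$ and
$$\int_0^\infty Y'^2ds=\int_0^1\Big(y'+\frac y{1-v}\Big)^2dv=H,\qquad J=\int_0^\infty\frac{Y^2}s\,\frac{g^2}{(1+s)^2}\,ds .$$
The function $g^2/(1+s)^2$ is a nonincreasing probability density on $(0,\infty)$. It is thus a mixture of the densities $a^{-1}1_{(0,a)}$, $a>0$. For each $a$,
$$\frac1a\int_0^a\frac{Y^2}s\,ds=\int_0^a\!\!\int_0^a\frac1a\log\Big(\frac a{\max(\sigma,\tau)}\Big)Y'(\sigma)Y'(\tau)\,d\sigma\,d\tau\le\frac H{\sqrt2},$$
because the kernel has squared $L^2$ norm $\int_0^12t\log^2t\,dt=\frac12$. ∎

**Lemma 8.** *Let $f\in L^1\cap L^{6/5}$ be real with $\int f=0$. Suppose that $N(f)=\int\frac{f^2}{|x|^2\bar n}\,dx$ is finite, where $0/0=0$. Then*
$$\mathcal D(f)\le\max\Big\{\tfrac13M_1,\ \tfrac12\sqrt{mM_2-M_1^2}\Big\}\,N(f).$$

*Proof.* The decomposition $f=\bar f+f_\perp$ is orthogonal for both $\mathcal D$ and $N$, so we treat the two parts separately.

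Let $f_l$ be the component of $f$ in spherical harmonics of degree $l$. The multipole expansion and Cauchy–Schwarz give
$$\begin{aligned}\mathcal D(f_\perp)&=\sum_{l\ge1}\frac1{2l+1}\iint\frac{\min(r,s)^l}{\max(r,s)^{l+1}}\,\langle f_l(r\,\cdot)f_l(s\,\cdot)\rangle\,d\nu(r)\,d\nu(s)\\&\le\frac13\Big(\int r^{-1/2}\langle f_\perp(r\,\cdot)^2\rangle^{1/2}d\nu\Big)^2\le\frac13M_1N(f_\perp).\end{aligned}$$

By Newton's theorem, $\mathcal D(\bar f)=\int_0^\infty Q(t)^2t^{-2}dt$, where
$$Q(t)=\int_{|x|<t}\bar f=-\int_{|x|>t}\bar f .$$
Let $R=M_2/M_1$. Apply Cauchy–Schwarz to the first expression when $t<R$, and to the second when $t>R$. Integration in $t$ gives
$$\mathcal D(\bar f)\le N(\bar f1_{r<R})\int_{r<R}\Big(r-\frac{r^2}R\Big)n+N(\bar f1_{r>R})\int_{r>R}\Big(\frac{r^2}R-r\Big)n .$$
By the choice of $R$, the two integrals are equal. Their common value is
$$\frac12\int r\Big|1-\frac rR\Big|n\le\frac12\Big(M_2\int\Big(1-\frac rR\Big)^2n\Big)^{1/2}=\frac12\sqrt{mM_2-M_1^2}.\qquad∎$$

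## 3. Proofs of Theorems 3 and 2

**Proof of Theorem 3.** Let $n=u^2$. By Lemma 4, after a rigid motion each $C_j$ has mass $m/6$, and we take $c=0$. Define
$$w_j(r\,\cdot)=\big(u(r\,\cdot)|_{\Omega_j}\big)^\#,\qquad r>0 .$$
Equimeasurability gives $\int F(w_j)=6\int_{C_j}F(u)$. This proves (1), and also $\int w_j^2=m$.

The contraction property, applied to difference quotients in $r$, gives $\langle|\partial_rw_j|^2\rangle\le\langle|\partial_ru|^2\rangle_{\Omega_j}$ for almost every $r$. Lemma 6 gives $\langle|\nabla_\theta w_j|^2\rangle\le\frac12\langle|\nabla_\theta u|^2\rangle_{\Omega_j}$. Since a point is removable for $H^1(\mathbb R^3)$, we have $w_j\in H^1(\mathbb R^3)$. Moreover
$$A=\int r^{-2}\langle|\nabla_\theta u|^2\rangle\,d\nu,$$
so integrating in $r$ and averaging over $j$ proves (2).

Put $f_j=w_j^2-\bar n$. Then $\int f_j=0$ and $\sum_j\bar f_j=0$. Functions with zero spherical means are $\mathcal D$-orthogonal to $\bar n$. Hence
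$$\frac16\sum_jD(w_j)=\mathcal D(\bar n)+\frac16\sum_j\mathcal D(f_j),\qquad\mathcal D(\bar n)\le\mathcal D(n)=D(u).\tag{6}$$

We have $V=2(mM_2-|\int xn|^2)$. Lemma 5 therefore gives $M_1^2\le mM_2\le\frac98V$. Since $|\int xn|\le M_1$, we also have $mM_2-M_1^2\le V/2$. Lemma 8 now yields
$$\mathcal D(f_j)\le\sqrt{V/8}\;N(f_j).$$
Finally, by equimeasurability and Lemma 7,
$$\frac16\sum_jN(f_j)=\int\frac{\langle u^4\rangle-\langle u^2\rangle^2}{r^2\langle u^2\rangle}\,d\nu\le\sqrt8\,A .$$
Together with (6), this proves (3). ∎

**Proof of Theorem 2.** Since $|\nabla|u||\le|\nabla u|$, the function $|u|$ is also a minimizer, and $|\nabla|u||=|\nabla u|$ almost everywhere. Apply Theorem 3 to $|u|$. Each $w_j$ is admissible, so minimality and (1)–(3) give
$$0\le-\tfrac14\big(1-\sqrt{V(u)}\big)A .$$
Thus $A=0$, and $|u|$ is radial about $c$. In polar coordinates about $c$ we then have $|\nabla u|=|\partial_r|u||\le|\partial_ru|$. So the angular gradient of $u$ vanishes too. ∎

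## 4. A moment bound for minimizers

From now on $2<p<10/3$. We set
$$q=p-2\in(0,\tfrac43),\qquad\beta=\tfrac32q\in(0,2).$$
Replacing a minimizer by its modulus changes none of $m,T,D,P,V$. In estimating these quantities we may therefore assume $u\ge0$. Put
$$n=u^2,\qquad\phi=|x|^{-1}*n,\qquad\varepsilon=\sqrt{m^3/T},\qquad d=D/T .$$

Every nonnegative $u\in H^1$ of mass $m$ satisfies
$$\|\phi\|_\infty\le\sqrt{mT}=\varepsilon T/m,\qquad d\le\varepsilon/\sqrt2 .\tag{7}$$
For the first bound, integrate $\operatorname{div}_x\frac{x-y}{|x-y|}=\frac2{|x-y|}$ against $n(x)$. For the second, put $\Psi=u(x)u(y)$ and integrate by parts in the same way:
$$4D=-2\iint\Psi\,\frac{x-y}{|x-y|}\cdot(\nabla_x-\nabla_y)\Psi\le2m\sqrt{2mT}.$$

If $u$ minimizes $E$ along the dilations $t^{3/2}u(tx)$, as every minimizer does, then
$$T+\frac D4=\frac\beta pP,\qquad-\beta E(u)=\Big(1-\frac\beta2\Big)T+\frac{1-\beta}4D .\tag{8}$$
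We also use the standard facts $I(m)\le0$ and $I(m_1+m_2)\le I(m_1)+I(m_2)$. They follow by dilating a trial function and by moving two trial functions apart.

**Proposition 9.** *Every minimizer with $\varepsilon\le1$ has $V<\infty$ and satisfies*
$$B\,V<\Big(6-\frac q2\Big)\varepsilon^2,\qquad\text{where }\ B=\frac{4-q}3+\frac{2-5q}6\,d-\Big(2-\frac{5q}4\Big)\varepsilon .\tag{9}$$

*Proof.* The Euler–Lagrange equation is
$$-\Delta u+\mu u+\phi u=u^{p-1}.\tag{10}$$
It gives $\mu m=P-T-D$. By (8),
$$q\mu=\frac Tm\Big(\frac{4-q}3+\frac{2-5q}6d\Big).\tag{11}$$
The bracket is at least $\frac89-\frac79d$, which is positive by (7). Thus $\mu>0$. Since $\phi$ is bounded and nonnegative, standard elliptic estimates show that $u\in C^2$ and that $u$ and $\nabla u$ decay exponentially. This justifies the integrations below.

Translate so that $\int xn=0$. Then $V=2mM_2$. Put
$$T_2=\int|x|^2|\nabla u|^2,\qquad P_2=\int|x|^2u^p,\qquad D_2=\int|x|^2\phi n .$$

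*Step 1: the second variation.* For real $h\in H^1$ with $\int uh=0$, minimality gives
$$\int\big(|\nabla h|^2+(\mu+\phi-(p-1)u^{q})h^2\big)+2\mathcal D(uh)\ge0 .$$
For $h=x_iu$, equation (10) turns this into $m-q\int x_i^2u^p+2\mathcal D(x_in)\ge0$. Sum over $i$ and use $2x\cdot y<|x|^2+|y|^2$ for $x\ne y$. We obtain
$$qP_2<3m+2D_2 .\tag{12}$$

*Step 2: two weighted identities.* Multiplying (10) by $|x|^2u$ gives
$$T_2-3m+\mu M_2+D_2=P_2 .\tag{13}$$
Let $\xi=|x|^2x$. Multiplying (10) by $2\xi\cdot\nabla u+(\operatorname{div}\xi)u$ gives
$$2T_2+4\int(x\cdot\nabla u)^2-15m+\frac12\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}n(x)n(y)=\frac{5q}pP_2 .$$
Here
$$(\xi(x)-\xi(y))\cdot(x-y)=\tfrac12(|x|^2+|y|^2)|x-y|^2+\tfrac12(|x|^2-|y|^2)^2\le\tfrac32(|x|^2+|y|^2)|x-y|^2 .$$
So the left side of the identity is at most $6T_2-15m+\frac32D_2$. Since $5/p\ge3/2$,
$$T_2\ge\tfrac52m+\tfrac q4P_2-\tfrac14D_2 .\tag{14}$$

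*Step 3: conclusion.* By (13) and (14),
$$\mu M_2\le(1-\tfrac q4)P_2+\tfrac12m-\tfrac34D_2 .$$
Multiply by $q$ and use (12):
$$q\mu M_2<\Big(3-\frac q4\Big)m+\Big(2-\frac{5q}4\Big)D_2 .$$
Insert (11) and the bound $D_2\le\varepsilon TM_2/m$ from (7). Multiplying by $2m^2/T$ gives (9). ∎

## 5. Proof of Theorem 1

### Part (a)

Here $\varepsilon\le1/3$, so $d\le1/(3\sqrt2)<5/21$. For fixed $\varepsilon$ and $d$, the expression $B-\frac19(6-\frac q2)$ is affine in $q$.

* At $q=0$ it is at least $\frac43-\frac23-\frac23=0$.
* At $q=\frac43$ it is at least $\frac5{27}-\frac79d>0$.

Hence $B\ge(6-\frac q2)\varepsilon^2>0$. By (9), $V<1$, and Theorem 2 applies.

### Part (b)

Assume $m^{6-2p}\le\lambda_p$. Define $g>0$ by $g^2=m(a/\pi)^{3/2}e^{-a|x|^2}$, with $a=6m^2$. Then $\|g\|_2^2=m$ and
$$T(g)=9m^3,\qquad D(g)=\sqrt{12/\pi}\,m^3<2m^3,\qquad\frac\beta pP(g)=10\lambda_pm^{2p-3}\ge10m^3 .$$
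Therefore $-\beta E(g)>10(1-\beta/2)m^3$. In particular $I(m)<0$.

Suppose that $u\ge0$ has mass $m$, satisfies (8), and has $T\le9m^3$. By (7), $D\le3m^3/\sqrt2$. Thus
$$-\beta E(u)\le\big[9(1-\beta/2)+(1-\beta)_+\big]m^3\le10(1-\beta/2)m^3<-\beta E(g).$$
We have shown that, for nonnegative $u$ of mass $m$,
$$\text{(8) and }E(u)\le E(g)\quad\Longrightarrow\quad T(u)>9m^3 .\tag{15}$$
By part (a), all minimizers are radial.

It remains to prove existence. For $p>3$, the inequality $I(m)<0$ implies existence [JL]. For $p=3$ the hypothesis is never satisfied. So let $p<3$.

Choose a nonnegative minimizing sequence with $E(u_k)\le E(g)<0$, and optimize each $u_k$ under dilations. By (15) and (7), $T(u_k)>9m^3$ and $D(u_k)\le T(u_k)/4$. For $1<t^2\le2$, the function $u_k(\cdot/t)$ has mass $t^3m$, and
$$t^{-3}E(u_k(\cdot/t))-E(u_k)=(t^2-1)\Big(\frac{D(u_k)}4-\frac{T(u_k)}{2t^2}\Big)\le-(t^2-1)m^3 .$$
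The same argument applies to every smaller mass. Hence $m'\mapsto I(m')/m'$ is strictly decreasing on $(0,m]$. This gives
$$I(m)<I(m')+I(m-m')\qquad\text{for }0<m'<m.$$
By concentration–compactness, these strict inequalities and $I(m)<0$ imply that $I(m)$ is attained [CDSS, §1].

### Part (c)

Let $3.3\le p<10/3$, and let $u\geq 0$ be a minimizer. By (a), it suffices to exclude $\varepsilon>1/3$. Assume $\varepsilon>1/3$. Then (15) forces $m^{6-2p}>\lambda_p$. Since $E(u)\le0$ and $\beta\ge1.95$, identity (8) gives
$$d\le\frac{2(2-\beta)}{\beta-1}\le\frac2{19}.\tag{16}$$

*First we show that $\varepsilon<1$.* We use two inequalities. One is Sobolev's inequality $S\|u\|_6^2\le T$, with $S=3(\pi/2)^{4/3}>5.47$. The other is Lions' inequality
$$\int u^3=\frac1{4\pi}\int\nabla\phi\cdot\nabla u\le\sqrt{\frac{TD}{4\pi}}.$$
By (8) and Hölder's inequality between $L^3$ and $L^6$,
$$T\le\frac\beta pP\le\frac\beta p\Big(\frac d{4\pi}\Big)^{(6-p)/6}S^{3-p}\,T^{(2p-3)/3}.$$
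Substitute $T=m^3/\varepsilon^2$ and use $m^{6-2p}>\lambda_p$ and (16):
$$\begin{aligned}\varepsilon^{4(p-3)/3}&\le10\Big(\frac p2\Big)^{3/2}\Big(\frac\pi6\Big)^{\beta/2}\Big(\frac d{4\pi}\Big)^{(6-p)/6}S^{3-p}\\&\le10\Big(\frac53\Big)^{3/2}\Big(\frac\pi6\Big)^{0.975}(38\pi)^{-4/9}\,5.47^{-0.3}\\&<10\cdot2.16\cdot0.54\cdot0.12\cdot0.61<1 .\end{aligned}$$

*Now we apply Proposition 9.* Since $1.3\le q<4/3$, inequality (16) gives
$$B\ge\frac89-\frac79\cdot\frac2{19}-\frac38\varepsilon>\frac45-\frac38\varepsilon>0 .$$
Jensen's inequality for the probability measure $m^{-2}n(x)n(y)\,dx\,dy$ gives $D\ge m^3/\sqrt V$. Equivalently, $V\ge\varepsilon^4/d^2$. So (9) implies
$$\varepsilon^2\Big(\frac45-\frac38\varepsilon\Big)<5.35\,d^2<0.06 .$$
The left side is increasing on $[1/3,1]$ and equals $0.075$ at $\varepsilon=1/3$. This is a contradiction.

### Part (d)

Let $u\ge0$ be a minimizer. For $e\in S^2$, $l\in\mathbb R$ and $s>0$, put
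$$\vartheta(x)=\frac\pi2\min\Big\{\frac{(e\cdot x-l)_+}s,1\Big\},\qquad\chi_1=\cos\vartheta,\qquad\chi_2=\sin\vartheta .$$
Subadditivity gives $E(u)\le E(\chi_1u)+E(\chi_2u)$. Written out, this is
$$\frac12\iint\frac{\chi_1^2(x)\chi_2^2(y)}{|x-y|}n(x)n(y)\le\frac12\int|\nabla\vartheta|^2n+\frac1p\int(1-\chi_1^p-\chi_2^p)u^p .\tag{17}$$
We integrate (17) in $l$ and average in $e$.

On the left, $\chi_1^2(x)\chi_2^2(y)\ge(\chi_2^2(y)-\chi_2^2(x))_+$. The $l$-integral of this lower bound is $(e\cdot(y-x))_+$, whose average over $e$ is $|x-y|/4$.

On the right, $\int|\nabla\vartheta|^2dl=\pi^2/(4s)$. The inequality $t^2-t^p\le-q\,t^2\log t$ on $(0,1]$ gives
$$\int(1-\chi_1^p-\chi_2^p)\,dl\le-\frac{4sq}\pi\int_0^{\pi/2}\cos^2\tau\,\log\cos\tau\,d\tau=sq\Big(\log2-\frac12\Big).$$

With $X=\beta P/p$, we obtain
$$\frac{m^2}8\le\frac{\pi^2m}{8s}+\frac23\Big(\log2-\frac12\Big)sX .$$
Optimizing in $s$ gives
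$$m^3\le\frac{64\pi^2}3\Big(\log2-\frac12\Big)X<41X .$$

By (8), $T\le X$. By Hölder's and Sobolev's inequalities, $P\le m^{(p-\beta)/2}(T/S)^{\beta/2}$. Hence
$$\Big(\frac{m^3}{41}\Big)^{1-\beta/2}\le X^{1-\beta/2}\le\frac\beta pS^{-\beta/2}m^{(p-\beta)/2}.$$
Since $41S>224$, it follows that $m^{6-2p}\le\frac{41\beta}p(41S)^{-\beta/2}\le\Lambda_p$. This proves (d) and completes the proof of Theorem 1. ∎
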